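# Sharp adiabatic theorems for singularly perturbed Hamiltonians

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $i\varepsilon U'=(H_0(t)+\varepsilon H_1(t))U$, where $H_0$ has a spectral gap and $H_1$ is so singular that it may close the gap for every $\varepsilon>0$. Joye proved an $O(\varepsilon)$ adiabatic theorem under hypotheses that amount to applying $H_1$ twice to the spectral subspace. We prove an estimate that contains his theorem, gives convergence when $H_1$ can be applied only once, and holds to every order. We then show that a further factor $\varepsilon^{1/2}$ is gained when the eigenvalue moves transversally, so that the adiabatic theorem holds even for eigenvectors outside the domain of $H_1$. For Joye's rank-one example we find the optimal regularity thresholds and rates for every smooth level profile.

## 1. Introduction

Let $P(t)$ be the spectral projection of $H_0(t)$ for a bounded isolated part of its spectrum, and let $Q=1-P$. Let $U$ solve
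$$i\varepsilon U'=H_\varepsilon U,\qquad H_\varepsilon=H_0+\varepsilon H_1,\qquad U(0)=1,\qquad 0\le t\le1 .$$
If $\operatorname{Ran}P\subset D(H_1)$, put $B=Q(H_1-iP')P$. The adiabatic evolution $V$ is the one generated by $H_\varepsilon-\varepsilon(B+B^*)$. It satisfies $V(t)P(0)=P(t)V(t)$.

### Known results

Joye [J, Proposition 2.1] proved that $\sup_t\|U-V\|=O(\varepsilon)$. Besides regularity in time, he assumes that $P$ and $P'$ map into $D(H_1)$. He also assumes that
$$H_1(0)(H_0-z)^{-1}H_1P\quad\text{and}\quad H_1(0)(H_0-z)^{-1}P'P\quad\text{are uniformly bounded}\tag{1.1}$$
for $z$ on the contour defining $P$. To our knowledge this is still the best operator-norm result in this generality. The related literature covers other situations.

- Expansions to all orders are known when the full Hamiltonian has a gap [N1, JP]. For perturbations that close the gap, they are known in settings where the perturbation can be applied repeatedly: see Nenciu [N2] for autonomous problems and Teufel [T] for lattice fermions.
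- The gapless theorems [AE, S] require an eigenprojection of the full Hamiltonian.
- Elgart and Hagedorn [EH] allow nearly spectral projections. Their bound contains the term $\|(H-E)P\|/\varepsilon$, which here is of order one at best.
- Burgarth, Facchi, Gramegna and Yuasa [BFGY] give explicit strong-coupling bounds for bounded Hamiltonians. Koke [Ko] proves resolvent convergence for unbounded autonomous ones.

### What is new

Theorem 1 removes (1.1) and gives a quantitative bound at every order. In particular it supplies the higher approximations whose existence Joye anticipated. Theorem 2 gains half a power of $\varepsilon$ for a moving eigenvalue and does not need $\operatorname{Ran}P\subset D(H_1)$. Its proof rests on a Landau–Zener inequality for arbitrary spectra (Proposition 7). Theorems 3 and 4 show that the exponents are optimal.

To compare, take Joye's example on $L^2(\mathbb R^n)$:
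$$H_0=\beta(t)\,|\varphi(t)\rangle\langle\varphi(t)|,\qquad H_1=T+w(x,t),\qquad T=-\tfrac12\Delta .\tag{1.2}$$
Here $\beta>0$, $\|\varphi\|=1$, and $w$ is real, smooth and compactly supported. For smooth time dependence, the following values of $s$ in the condition $\varphi\in D(T^s)$ suffice.

| | adiabatic limit holds | $\sup_t\Vert U-V\Vert=O(\varepsilon)$ |
|---|---|---|
| Joye [J] | $2$ | $2$ |
| here, any $\beta$ | $1$ | $2$ |
| here, $\beta$ with nondegenerate critical points | $2/3$ | $5/3$ |
| here, $\beta'\neq0$ | $1/2$ | $3/2$ |

No entry in the last three rows can be lowered.

## 2. Results

The Hilbert space $\mathcal H$ is separable, and inner products are antilinear in the first argument. Throughout, $\varepsilon$ is small, $\lambda=1/\varepsilon$, and $c,C$ denote positive constants independent of $\varepsilon$. We assume the following, all of which hold under Joye's hypotheses.

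**(A1)** $H_0(t)$ and $H_1(t)$ are self-adjoint on fixed domains $D_0$ and $D_1$, and $D=D_0\cap D_1$ is dense. $H_0$ is strongly $C^1$ and $H_1$ is strongly continuous.

**(A2)** $P(t)\ne0$ is a Riesz projection of $H_0(t)$, for a positively oriented contour $\Gamma$ that can be chosen locally constant in $t$.

**(A3)** $H_\varepsilon(t)$ is a self-adjoint extension of $(H_0+\varepsilon H_1)|_D$. Its domain is independent of $t$, and it is strongly $C^1$ there.

The propagator $U$ then exists by Kato's theorem [K2]. For a family of orthogonal projections $\Pi(t)$ define
$$\operatorname{Leak}(\Pi)=\sup_t\|U(t)^*\Pi(t)U(t)-\Pi(0)\|,\qquad L=\operatorname{Leak}(P).$$
Lemma 6 shows that $L$ is comparable to $\sup_t\|U-V\|$ when $H_1P$ is uniformly bounded. Unlike $V$, the quantity $L$ is always defined.

### The expansion

Call a family $Y(t)=Y(t)P(t)$ *admissible* if it is weakly differentiable, $\operatorname{Ran}Y\subset D$, and $Y,Y',H_0Y,H_1Y$ are uniformly bounded. For such $Y$ put $\mathcal DY=(H_1Y-iY')P$.

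We use the standard adiabatic recursion. Set $\Psi_0=P$ and $h_0=H_0P$. If $\Psi_0,\dots,\Psi_{j-1}$ are admissible, define
$$h_j=P\mathcal D\Psi_{j-1},\qquad C_j=\sum_{l=0}^{j-1}\Psi_lh_{j-l}-\mathcal D\Psi_{j-1},$$
$$\Psi_j=-\frac1{2\pi i}\oint_\Gamma (H_0-z)^{-1}C_j(H_0-z)^{-1}\,dz .$$
Inductively $C_j=QC_jP$ and $\Psi_j=Q\Psi_jP$. Applying $H_0$ under the integral gives $H_0\Psi_j-\Psi_jh_0=C_j$, that is,
$$H_0\Psi_j+\mathcal D\Psi_{j-1}=\sum_{l=0}^j\Psi_lh_{j-l}.\tag{2.1}$$

We say that *the expansion exists to order $N$* if $\Psi_0,\dots,\Psi_{N-1}$ are admissible. For $N=0$ this is no assumption. For $N=1$ it means only that $\operatorname{Ran}P\subset D_1$ and $\sup_t\|H_1P\|<\infty$.

Let $\Pi_N$ be the orthogonal projection onto the range of $\sum_{j\le N}\varepsilon^j\Psi_j$, and let $L_N=\operatorname{Leak}(\Pi_N)$. Then $L_0=L$ and $|L-L_N|\le C\varepsilon$.

The last coefficient $\Psi_N$ need not map into $D_1$. We measure its regularity by a $K$-functional, as in Peetre's real interpolation method:
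$$K_N(\varepsilon)=\varepsilon+\inf_{Y\text{ admissible}}\int_0^1\Big(\|\Psi_N-Y\|+\|H_0(\Psi_N-Y)\|+\varepsilon\|H_1Y\|+\varepsilon\|Y'\|\Big)dt.\tag{2.2}$$
Taking $Y=0$ shows that $K_N\le C$.

**Theorem 1.** Suppose the expansion exists to order $N\ge1$. Then
$$L_N\le C\varepsilon^{N-1}K_N(\varepsilon),\qquad \sup_t\|U-V\|\le CK_1(\varepsilon).$$
Moreover:

(a) If $\Psi_N$ is admissible, then $K_N=O(\varepsilon)$.

(b) If $P$ has finite rank and $D$ is a core for $H_0(0)$, then $K_N\to0$. In particular, in this case $\sup_t\|H_1P\|<\infty$ already implies $\sup_t\|U-V\|\to0$.

Under Joye's hypotheses, $\Psi_1$ is his operator $\mathcal R(H_1^a-K_0)P_0$. His Lemmas 2.1, 2.3 and 2.4 show that $P$ and $\Psi_1$ are strongly $C^1$, with $H_1P$ and $H_1\Psi_1$ uniformly bounded. So his theorem is contained in the case $N=1$ of (a). If the assumptions of (b) also hold, the case $N=2$ gives $L_1=o(\varepsilon)$ with no additional regularity.

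The finite-rank assumption in (b) cannot be dropped. On $\bigoplus_{n\ge1}\mathbb C^2$ take
$$H_0=P=\bigoplus_n\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad H_1=\bigoplus_n\begin{pmatrix}0&1\\1&n\end{pmatrix}.$$
At $\varepsilon=1/n$ the $n$th block gives $L\ge\sin1$.

### Moving eigenvalues

The next theorem uses two hypotheses that Joye does not make.

**(S)** The differences $H_j(t)-H_j(0)$, $j=0,1$, are bounded and norm-$C^\infty$. The projection $P$ has finite rank, and $H_0P=e(t)P$ for a scalar $e(t)$.

**(T)** There are a sign $\sigma$ and constants $c,C$ such that, for all $t$, all small $\varepsilon$ and all $u\in D(H_\varepsilon)$,
$$\sigma\langle u,(H_0'-e')u\rangle\ge c\|u\|^2-C\|Pu\|^2-C\|(H_\varepsilon-e)u\|^2 .$$

Condition (T) says that $e(t)$ moves in one direction relative to the other states at the same energy. Given (S), it holds in each of the following cases (see §5):

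- $\sigma Q(H_0'-e')Q\ge cQ$;
- $e'$ never vanishes, $H_0'(t)$ is compact, and $D$ is a core for $H_0(0)$.

Call $Y$ *smoothly admissible* if it is admissible and $Y,H_0Y,H_1Y$ are norm-$C^\infty$. Define $\widetilde K_N$ as in (2.2), using smoothly admissible $Y$ and replacing each $\int_0^1\|\cdot\|\,dt$ by the norm of $C^2([0,1])$.

**Theorem 2.** Assume (S) and (T). Let $N\ge0$, and suppose $\Psi_0,\dots,\Psi_{N-1}$ are smoothly admissible. Then
$$L_N\le C\varepsilon^{N-1/2}\widetilde K_N(\varepsilon).$$

For $N=0$ this is an adiabatic theorem without the assumption $\operatorname{Ran}P\subset D_1$. For $N=1$ it gives
$$\sup_t\|U-V\|\le C\big(\varepsilon+\varepsilon^{1/2}\widetilde K_1\big).$$
The right side is always $O(\varepsilon^{1/2})$. It is $O(\varepsilon)$ as soon as $\widetilde K_1=O(\varepsilon^{1/2})$.

### Optimality

Consider (1.2) with smooth $\beta>0$. Let $k$ be the least integer such that $\sum_{j=1}^k|\beta^{(j)}|>0$ on $[0,1]$, and put $\nu=k/(k+1)$. If there is no such integer, put $k=\infty$ and $\nu=1$. Write $\mathcal H^s=D(T^s)$, the Sobolev space of order $2s$.

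**Theorem 3.** For every such $\beta$ the following hold.

(a) If $s\ge\nu$ and $\varphi\in C^\infty([0,1];\mathcal H^s)$, then $L_{\lfloor s\rfloor}=o(\varepsilon^{s-\nu})$. Hence $L\to0$, and $\sup_t\|U-V\|=O(\varepsilon)$ if $s\ge1+\nu$.

(b) Let $w=0$, $s\ge\nu$ and $\alpha>s-\nu$. There is a constant $\varphi\in\mathcal H^s$ for which none of $L_0,\dots,L_{\lfloor s\rfloor}$ is $O(\varepsilon^\alpha)$.

(c) Let $w=0$ and $0\le s<\nu$. There is a constant $\varphi\in\mathcal H^s$ for which $L\not\to0$.

For monotone $\beta$ and constant $\varphi$ we obtain necessary and sufficient conditions.

**Theorem 4.** Let $H_1=T\ge0$ be any self-adjoint operator and $\varphi$ any unit vector. Let $H_0=\beta(t)|\varphi\rangle\langle\varphi|$, where $\beta>0$ is smooth and $\beta'$ never vanishes. Put $m(E)=\|\mathbf 1(T>E)\varphi\|$. Then
$$L\to0\iff m(E)=o(E^{-1/2}),$$
and, for each $0<\alpha\le1$,
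$$L=O(\varepsilon^\alpha)\iff m(E)=O(E^{-\alpha-1/2}).$$

## 3. Trial projections and the proof of Theorem 1

Suppose $\Psi=\Psi P$ and $\|\Psi-P\|\le1/2$. Put
$$\Xi=(\Psi^*\Psi+Q)^{-1}\Psi^*,\qquad \Pi=\Psi\Xi,\qquad \Pi^\perp=1-\Pi .$$
Then $\Pi$ is the orthogonal projection onto $\operatorname{Ran}\Psi$, and it is a Lipschitz function of $\Psi$. Also $\Xi=P\Xi=\Xi\Pi$ and $\|\Xi\|\le2$.

A family with a bounded weak derivative is norm-Lipschitz. The usual differentiation rules for adjoints, products and inverses therefore hold for such families.

**Lemma 5.** Let $\Psi$ as above be admissible, and let $h$ be any family of bounded operators. Put $\rho=H_0\Psi+\varepsilon\mathcal D\Psi-\Psi h$. Then
$$r:=\Pi^\perp(H_\varepsilon\Pi-i\varepsilon\Pi')\Pi=\Pi^\perp\rho\,\Xi,\tag{3.1}$$
and, in the weak integrated sense,
$$(U^*\Pi U)'=\frac i\varepsilon\,U^*(r-r^*)U .\tag{3.2}$$
In particular $\operatorname{Leak}(\Pi)\le4\varepsilon^{-1}\int_0^1\|\rho\|\,dt$.

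*Proof.* For (3.1), insert $\Pi=\Psi\Xi$ and $\Pi'=\Psi'\Xi+\Psi\Xi'$, and use $\Pi^\perp\Psi=0$.

Since $\Pi'$ is off-diagonal with respect to $\Pi$, we have $r-r^*=[H_\varepsilon,\Pi]-i\varepsilon\Pi'$ on $D(H_\varepsilon)$. This gives (3.2) between vectors of $D(H_\varepsilon)$. The integrated identity extends by density. ∎

**Lemma 6.** If $P$ is admissible, then
$$L\le\sup_t\|U-V\|\le\big(1+\sup_t\|B\|\big)L.$$

*Proof.* In the interaction picture $V=U\Omega$, where $\Omega'=i\widetilde B\Omega$, $\Omega(0)=1$ and $\widetilde B=U^*(B+B^*)U$. The Dyson series for $\Omega$ defines $V$ even when $B$ is only bounded and measurable.

Lemma 5 with $\Psi=P$ has $r=\varepsilon B$. So $\widetilde P=U^*PU$ satisfies $\widetilde P'=i[\widetilde B,\widetilde P]$, and therefore $\widetilde P=\Omega P(0)\Omega^*$.

Split $\Omega=\Omega_{\rm d}+\Omega_{\rm o}$ into its diagonal and off-diagonal parts with respect to $P(0)$. Then
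$$\|\Omega_{\rm o}\|=\|[\Omega,P(0)]\|=\|\widetilde P-P(0)\|.$$
The first inequality follows, because $\|\Omega_{\rm o}\|\le\|\Omega-1\|=\|U-V\|$.

Next, $\Omega'=i\Omega X$, where $X=\Omega^*\widetilde B\Omega$ is off-diagonal and has norm $\|B\|$. Hence $\Omega_{\rm d}'=i\Omega_{\rm o}X$, so $\|\Omega_{\rm d}-1\|\le L\sup_t\|B\|$. ∎

**Proof of Theorem 1.** Choose an admissible $Y$ for which the integral in (2.2) is at most $K_N$. Put $\widehat\Psi_j=\Psi_j$ for $j<N$ and $\widehat\Psi_N=Y$, and set
$$\Psi=\sum_{j\le N}\varepsilon^j\widehat\Psi_j,\qquad h=\sum_{j\le N}\varepsilon^jh_j.\tag{3.3}$$

We have $\int\|Y\|\le C$ and
$$\sup_t\|Y\|\le\int\|Y\|+\int\|Y'\|\le CK_N/\varepsilon.$$
Thus $\Psi$ differs from $\sum_{j\le N}\varepsilon^j\Psi_j$ by at most $C\varepsilon^{N-1}K_N$. We may assume this quantity is small, since $L_N\le1$. Then $\Pi$ is defined and $\|\Pi-\Pi_N\|\le C\varepsilon^{N-1}K_N$.

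By (2.1),
$$\rho=\varepsilon^N\big(H_0(Y-\Psi_N)-(Y-\Psi_N)h_0\big)+\varepsilon^{N+1}\mathcal DY-\sum_{\substack{j,l\le N\\ j+l>N}}\varepsilon^{j+l}\widehat\Psi_jh_l .\tag{3.4}$$
So $\int\|\rho\|\le C\varepsilon^NK_N$, and Lemma 5 gives the bound on $L_N$. The bound on $U-V$ follows from Lemma 6 and $L\le L_1+C\varepsilon$.

For (a), take $Y=\Psi_N$.

For (b), choose a $C^1$ orthonormal frame $\varphi_1(t),\dots,\varphi_d(t)$ of $\operatorname{Ran}P(t)$. By (A1) the graph norms of the operators $H_0(t)$ are uniformly equivalent. The functions $\Psi_N\varphi_j$ are bounded and measurable with values in $D_0$.

Since $D$ is dense in $D_0$, we can approximate them in $L^1([0,1];D_0)$ by smooth functions $y_j$ with values in a finite-dimensional subspace of $D$. The family $Y=\sum_j|y_j\rangle\langle\varphi_j|$ is admissible and makes the first two terms of (2.2) as small as we wish. Now fix $Y$ and let $\varepsilon\to0$. ∎

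## 4. A Landau–Zener inequality for arbitrary spectra

Let $\mathcal H=\mathcal P\oplus\mathcal Q$, with projections $p,q$ and $\dim\mathcal P=d<\infty$. Let $A(t)$, $0\le t\le 1$, be self-adjoint in $\mathcal Q$, with $A(t)-A(0)$ bounded and norm-$C^2$. Assume that, for one sign $\sigma$,
$$\|A'\|_{C^1}\le M,\qquad \sigma\langle u,A'u\rangle\ge c_0\|u\|^2-M\|Au\|^2\quad(u\in D(A)).\tag{4.1}$$
In this section constants depend only on $d$, $c_0$ and $M$.

**Proposition 7.** Let $W(t)$ be bounded, self-adjoint and norm-$C^1$, with $qWq=0$. For $0<\varepsilon\le1$, the evolution
$$i\varepsilon\psi'=\big((0\oplus A)+W\big)\psi\tag{4.2}$$
satisfies $\operatorname{Leak}(p)\le C\varepsilon^{-1/2}\|W\|_{C^1}$.

This is the scaling of the exactly solvable Landau–Zener and Demkov–Osherov [DO] models. Here the operators $A(t)$ need not commute, and nothing is assumed about their spectral type.

We first need a spectral averaging estimate. Its proof uses Mourre's differential inequality [M], as applied to spectral averaging by Combes, Hislop and Mourre [CHM].

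**Lemma 8.** For $b\in C^1([0,1];\mathcal Q)$ and $0<\delta\le1$,
$$\int_0^1\|(A-i\delta)^{-1}b\|^2\,dt\le C\delta^{-1}\|b\|_{C^1}^2 .$$

*Proof.* We may take $\sigma=1$ and $\|b\|_{C^1}=1$. Extend $A$ affinely beyond both endpoints. Then $A'$ is Lipschitz, and the lower bound in (4.1) persists, with new constants, on a slightly larger interval $I$. Extend $b$ linearly so that it vanishes at the ends of $I$.

For a sufficiently large constant $C_1$,
$$\Theta:=A'+C_1A^2(1+A^2)^{-1}\ge c .$$
To see this, write $u=u_0+u_1$ with $u_0=\mathbf 1(|A|\le\theta)u$ and $\theta$ small. By (4.1) and Cauchy–Schwarz, $\langle u,A'u\rangle\ge c\|u_0\|^2-C\|u_1\|^2$. The added term contributes at least $C_1\theta^2(1+\theta^2)^{-1}\|u_1\|^2$. Both $\Theta$ and $\Theta'$ are uniformly bounded.

For $0<y\le1$ put
$$G=(A-iy\Theta)^{-1},\qquad F(y)=\int_I\langle b,Gb\rangle\,dt.$$
Then $\|G\|\le C/y$ and $\|AG\|+\|AG^*\|\le C$. Since
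$$\operatorname{Im}\langle b,Gb\rangle=y\langle Gb,\Theta Gb\rangle=y\langle G^*b,\Theta G^*b\rangle,$$
we have
$$\int_I\big(\|Gb\|^2+\|G^*b\|^2\big)dt\le C|F(y)|/y.\tag{4.3}$$

Differentiating the inverse gives
$$\partial_yG=iG\Theta G=-i\partial_tG-yG\Theta'G+iC_1GA^2(1+A^2)^{-1}G .$$
Insert this in $F'$, integrate the first term by parts in $t$, and use (4.3). The result is
$$|F'|\le C\big(y^{-1/2}|F|^{1/2}+|F|+1\big)\le Cy^{-1/2}(1+|F|).$$
As $|F(1)|\le C$, Gronwall's inequality bounds $F$ on $(0,1]$.

At $y=\delta$ we have $b=(A-i\delta\Theta)Gb$, so $\|(A-i\delta)^{-1}b\|\le(1+\|\Theta\|)\|Gb\|$. Now (4.3) finishes the proof. ∎

**Proof of Proposition 7.** Put $\delta=\varepsilon^{1/2}$ and $\eta=\|W\|_{C^1}/\delta$. We may assume $\eta\le1$. Extend $A$ affinely to $t\ge1$, and extend $W$ with a comparable $C^1$ norm.

*Step 1: rescaling.* Set $t=\delta x$ and $\ell=1/\delta$, and define
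$$\mathcal A(x)=0\oplus\delta^{-1}A(\delta x),\qquad \mathcal W(x)=\delta^{-1}W(\delta x),\qquad H=\mathcal A+\mathcal W .$$
Primes now denote $\partial_x$, and the equation is $i\psi'=H\psi$. We have
$$\|\mathcal A'\|\le C,\qquad\|\mathcal W\|\le C\eta,\qquad\|\mathcal W'\|\le C\eta\delta.$$
For $x,y,z\ge0$,
$$\|H(x+y)-H(x+z)-(y-z)\mathcal A'(x)\|\le C\delta(1+y+z)|y-z|.\tag{4.4}$$

Let $R=(1+i\mathcal A)^{-1}q$. Since $q\mathcal Wq=0$, we have $R\mathcal W=R\mathcal Wp$. Apply Lemma 8 to $b=qWe_j$, where $e_1,\dots,e_d$ is an orthonormal basis of $\mathcal P$. This gives
$$\int_0^\ell\|R\mathcal W\|^2dx\le C\eta^2.\tag{4.5}$$

Fix a normalized solution with $\psi(0)\in D(H(0))$. For the propagator $\mathcal U$ of $H$, the identity $(\mathcal U^*H\mathcal U)'=\mathcal U^*H'\mathcal U$ holds in the form sense. Hence $\|\psi'\|=\|H\psi\|$ grows at most linearly, which justifies the integrals below.

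*Step 2: a bounded, almost monotone quantity.* Define
$$u(x)=\int_0^\infty e^{-y}\psi(x+y)\,dy,$$
$$\Phi(x)=\int_0^\infty\!\!\int_0^\infty e^{-y-z}\,\frac{\operatorname{Im}\langle\psi(x+y),\psi(x+z)\rangle}{y-z}\,dy\,dz .$$
The equation gives
$$\partial_x\langle\psi(x+y),\psi(x+z)\rangle=i\big\langle\psi(x+y),\big(H(x+y)-H(x+z)\big)\psi(x+z)\big\rangle .$$
So by (4.4),
$$\Phi'=\langle u,\mathcal A'u\rangle+O(\delta).\tag{4.6}$$

To bound $\Phi$, use the symmetry in $y,z$ to write
$$\Phi(x)=2\int_0^\infty e^{-2z}\int_0^\infty \frac{e^{-\tau}}{\tau}\operatorname{Im}\langle\psi(x+z+\tau),\psi(x+z)\rangle\,d\tau\,dz .$$
By Duhamel's formula, $\psi(x+z+\tau)=e^{-i\tau H(x+z)}\psi(x+z)+O(\tau^2)$. Also
$$\int_0^\infty e^{-\tau}\,\frac{\sin\tau E}{\tau}\,d\tau=\arctan E.$$
The inner integral is therefore $\langle\psi,\arctan(H)\psi\rangle+O(1)$, evaluated at $x+z$. Thus $|\Phi|\le C$, and (4.6) yields
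$$\Big|\int_0^\ell\langle u,\mathcal A'u\rangle\,dx\Big|\le C.\tag{4.7}$$

*Step 3: the $\mathcal Q$-component spends a bounded time near energy zero.* Let
$$v(x)=\int_0^\infty ye^{-y}\psi(x+y)\,dy=\int_0^\infty e^{-y}u(x+y)\,dy.$$
Integrating by parts in the definition of $u$ and using (4.4), we get
$$\psi=(1+iH)u+i\mathcal A'v+O(\delta).\tag{4.8}$$
Since $\|u\|,\|v\|\le1$, it follows that $\|\mathcal Au\|\le C$. On $[0,\ell]$, (4.1) reads
$$c_0\|qu\|^2\le\sigma\langle u,\mathcal A'u\rangle+M\delta^2\|\mathcal Au\|^2 .$$
With (4.7) this gives $\int_0^\ell\|qu\|^2\,dx\le C$. By Jensen's inequality,
$$\int_0^\ell\|qv\|^2dx\le\int_0^\infty e^{-y}(C+y)\,dy\le C.$$

Applying $R$ to (4.8) gives $R\psi=qu+iR\mathcal Wu+iR\mathcal A'qv+O(\delta)$. Hence, using (4.5),
$$\int_0^\ell\|R\psi\|^2dx\le C.\tag{4.9}$$

*Step 4: an almost conserved observable.* Put $\mathcal R=(1+iH)^{-1}$ and $\mathcal F=\operatorname{Re}(\mathcal R-R)$. Since $(1+i\mathcal A)^{-1}=p+R$, the resolvent identity gives
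$$\|\mathcal F-p\|\le C\eta,\qquad q\mathcal R=R-iR\mathcal W\mathcal R,\qquad q\mathcal R^*=R^*+iR^*\mathcal W\mathcal R^* .\tag{4.10}$$

The operator $R$ is normal and $\operatorname{Re}R=R^*R$. Therefore
$$\langle\psi,\mathcal F\psi\rangle'=\operatorname{Re}\langle\psi,(\mathcal R'-R')\psi\rangle-\langle\psi,i[\mathcal W,R^*R]\psi\rangle .$$
The commutator term is at most $2\|R\mathcal W\|\,\|R\psi\|$ in modulus. For the other term, $\mathcal A'=q\mathcal A'q$ gives
$$i\langle\psi,(\mathcal R'-R')\psi\rangle=\langle q\mathcal R^*\psi,\mathcal A'q\mathcal R\psi\rangle-\langle R^*\psi,\mathcal A'R\psi\rangle+\langle\mathcal R^*\psi,\mathcal W'\mathcal R\psi\rangle .$$
On inserting (4.10), the leading terms cancel. We obtain
$$|\langle\psi,\mathcal F\psi\rangle'|\le C\big(\|R\mathcal W\|\,\|R\psi\|+\|R\mathcal W\|^2+\eta\delta\big).$$

By (4.5), (4.9) and Cauchy–Schwarz, the integral of the right side over $[0,\ell]$ is at most $C\eta$. So $\langle\psi,p\psi\rangle$ changes by at most $C\eta$. This holds for a dense set of unit initial vectors, and $\mathcal U^*p\,\mathcal U-p$ is self-adjoint. The operator-norm bound follows. ∎

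## 5. Proof of Theorem 2

Assume (S), and write $\widehat H=H_\varepsilon-e$. Two self-adjoint extensions of a densely defined symmetric operator coincide if they have the same domain. So by (A3), $H_\varepsilon(t)-H_\varepsilon(0)$ is the bounded operator $H_0(t)-H_0(0)+\varepsilon(H_1(t)-H_1(0))$.

For smoothly admissible $\Psi$ put
$$\gamma=\varepsilon+\|\Psi-P\|_{C^2}+\|H_0(\Psi-P)\|_{C^2}+\varepsilon\|H_1\Psi\|_{C^2}.$$
Define $\Pi,\rho,r$ as in Lemma 5, with a smooth $h$.

**Lemma 9.** If $\gamma$ is small enough, $\operatorname{Leak}(\Pi)$ equals the leak of $p=\Pi(0)$ for an equation of the form (4.2) with the following properties.

(i) There is a unitary family $S$ with $Sp=\Pi S$ and $\|S\|_{C^1}\le C$ such that
$$A'=S^*\Pi^\perp(H_0'-e')\Pi^\perp S+O(\gamma)\quad\text{in }C^1.$$

(ii) If (T) holds, then $A$ satisfies (4.1) with uniform constants.

(iii) We have $\|W\|_{C^1}\le C\gamma$. If $\sup_t\|\Pi\widehat H\Pi\|=O(\varepsilon)$, one can instead arrange $\|W\|_{C^1}\le C\|\rho\|_{C^1}$.

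*Proof.* Since $\widehat H\Psi=(H_0-e)(\Psi-P)+\varepsilon H_1\Psi$, we have
$$\|\Pi-P\|_{C^2}+\|\widehat H\Pi\|_{C^2}\le C\gamma .\tag{5.1}$$

Let $S$ be Kato's parallel transport [K1], defined by $S'=\kappa S$ and $S(0)=1$ with $\kappa=[\Pi',\Pi]$. The family $\kappa$ is smooth as a map from $\mathcal H$ into $D(H_\varepsilon)$ with the graph norm. Hence $S$ and $S^{-1}$ preserve that domain and are smooth on it.

After conjugation by $S$ and removal of a scalar phase, the Hamiltonian becomes
$$S^*(\widehat H-i\varepsilon\kappa)S=(0\oplus A)+W,$$
where
$$A=S^*\Pi^\perp\widehat H\Pi^\perp S,\qquad W=S^*(\Pi\widehat H\Pi+r+r^*)S .$$

Differentiate the form of $A=qS^*\widehat HSq$ on $D(H_\varepsilon)$:
$$A'=S^*\Pi^\perp\big(\widehat H'+\widehat H\kappa+(\widehat H\kappa)^*\big)\Pi^\perp S .$$
Here $\widehat H\kappa\Pi^\perp=-(\widehat H\Pi)\Pi'$, which is $O(\gamma)$ in $C^1$. So is $\varepsilon H_1'$. This proves (i).

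For $u\in D(H_\varepsilon)\cap\operatorname{Ran}\Pi^\perp$, (5.1) gives $\|Pu\|+\|\Pi\widehat Hu\|\le C\gamma\|u\|$. Together with (i) and (T), this proves (ii).

The first bound in (iii) follows from (5.1) and the definition of $r$. For the second, conjugate by the unitary $Z$ solving $i\varepsilon Z'=(pWp)Z$, $Z(0)=1$. It is the identity on $\mathcal Q$ and has $\|Z'\|\le C$. This leaves $A$ unchanged and replaces $W$ by $Z^*S^*(r+r^*)SZ$. Now use (3.1). ∎

**Proof of Theorem 2.** The families $\Psi_N$, $H_0\Psi_N$ and $h_0,\dots,h_N$ are smooth, so $\widetilde K_N\le C$. Choose a smoothly admissible $Y$ for which the sum of the four $C^2$ norms is at most $\widetilde K_N$. Define $\Psi$ and $h$ by (3.3).

If $N=0$, then $\gamma\le2\widetilde K_0$. We may assume $\widetilde K_0\le\varepsilon^{1/2}$, since otherwise the claim is trivial.

If $N\ge1$, then $\gamma\le C\varepsilon$, so $\|\Pi\widehat H\Pi\|\le C\varepsilon$ by (5.1). Also (3.4) gives $\|\rho\|_{C^1}\le C\varepsilon^N\widetilde K_N$.

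In both cases Lemma 9 applies, with
$$\|W\|_{C^1}+\sup_t\|\Pi-\Pi_N\|\le C\varepsilon^N\widetilde K_N .\tag{5.2}$$
This bound does not use (T). Under (T), Proposition 7 now gives the theorem. ∎

**The two criteria for (T).** The first follows from Cauchy–Schwarz, because $H_0'-e'$ is bounded.

For the second, take $\sigma=-\operatorname{sgn}e'$ and $c=\frac12\min|e'|$. If (T) fails, there are $\varepsilon_n\to0$, $t_n\to t$ and unit vectors $u_n\rightharpoonup u$ such that, at time $t_n$,
$$\sigma\langle u_n,(H_0'-e')u_n\rangle<c,\qquad Pu_n\to0,\qquad (H_{\varepsilon_n}-e)u_n\to0 .$$
Testing the last relation against the core $D$ shows that $u\in\ker(H_0(t)-e(t))=\operatorname{Ran}P(t)$. Since also $P(t)u=0$, we get $u=0$. Compactness then gives $\langle u_n,H_0'(t_n)u_n\rangle\to0$. Hence $|e'(t)|\le c$, a contradiction.

## 6. Proof of Theorem 3

### The upper bound

Let $N=\lfloor s\rfloor$ and $\theta=s-N\in[0,1)$. In (1.2) we have $H_0\Psi_j=0$ for $j\ge1$, so (2.1) becomes
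$$\beta\Psi_j=\mathcal D\Psi_{j-1}-\sum_{l<j}\Psi_lh_{j-l}.\tag{6.1}$$
By induction, $\Psi_j=|\varphi_j\rangle\langle\varphi|$ with $\varphi_j\in C^\infty([0,1];\mathcal H^{s-j})$ for $j\le N$.

By the spectral theorem and dominated convergence,
$$\|\mathbf 1(T>\lambda)g\|+\varepsilon\|T\mathbf 1(T\le\lambda)g\|=o(\varepsilon^\theta),$$
uniformly for $g$ in compact subsets of $\mathcal H^\theta$. The choice $Y=\mathbf 1(T\le\lambda)\Psi_N$ therefore gives $K_N\le\widetilde K_N=o(\varepsilon^\theta)$. If $k=\infty$, Theorem 1 now gives $L_N=o(\varepsilon^{s-1})$.

Let $k<\infty$, and use the construction leading to (5.2). It gives $\gamma=O(\varepsilon^\nu)$ and
$$\|W\|_{C^1}+\sup_t\|\Pi-\Pi_N\|=o(\varepsilon^s).$$
Since $QH_0'Q=0$, Lemma 9(i) and (5.1) give
$$\|A'+\beta'\|_{C^1}=O(\varepsilon^\nu).\tag{6.2}$$
It remains to prove $\operatorname{Leak}(p)\le C\varepsilon^{-\nu}\|W\|_{C^1}$. The leak is subadditive over consecutive time intervals, so we may split $[0,1]$.

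The function $\beta'$ has finitely many zeros. Outside fixed small neighbourhoods of them, Proposition 7 bounds the leak by $C\varepsilon^{-1/2}\|W\|_{C^1}$.

Let $t_0$ be a zero of $\beta'$ of order $j-1$, so that $2\le j\le k$. Put $\tau_0=\varepsilon^{1/(j+1)}$. On $|t-t_0|\le\tau_0$, the trivial bound on the leak is
$$C\tau_0\varepsilon^{-1}\|W\|_{C^1}=C\varepsilon^{-j/(j+1)}\|W\|_{C^1}.$$

Cover the rest of the neighbourhood by intervals $\tau\le\pm(t-t_0)\le2\tau$, with $\tau=\tau_0,2\tau_0,4\tau_0,\dots$. On each of them $|\beta'|\asymp\tau^{j-1}$ and $|\beta''|\le C\tau^{j-2}$. The error in (6.2) is $o(\tau^{j-1})$, uniformly in $\tau$.

Rescale such an interval to unit length and divide the equation by $\tau^j$. We get (4.2) with operators $\tau^{-j}A$ and $\tau^{-j}W$, and with parameter $\varepsilon\tau^{-j-1}\le1$. Condition (4.1) holds with uniform constants. Proposition 7 bounds the leak on this interval by
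$$C\varepsilon^{-1/2}\tau^{(1-j)/2}\|W\|_{C^1}.$$
The sum over $\tau$ is at most $C\varepsilon^{-j/(j+1)}\|W\|_{C^1}$. Since $j/(j+1)\le\nu$, we conclude that $L_N=o(\varepsilon^{s-\nu})$. The rest of (a) follows from $L\le L_N+C\varepsilon$ and Lemma 6.

### The lower bounds

Let $H_1=T$ and let $\varphi$ be constant. For a normalized solution $\psi$ put $a=\langle\varphi,\psi\rangle$. Duhamel's formula gives
$$e^{it_2T}\psi(t_2)-e^{it_1T}\psi(t_1)=-i\lambda\int_{t_1}^{t_2}\beta\, a\,e^{itT}\varphi\,dt.\tag{6.3}$$

Let $f=\mathbf 1(T\le\lambda)\varphi$ and $a_f=\langle f,\psi\rangle$. Then $ia_f'=\langle Tf,\psi\rangle+\lambda\beta\|f\|^2a$, so
$$|a-a_f|\le\|\varphi-f\|,\qquad |ia_f'-\lambda\beta a_f|\le C\Lambda,\qquad \Lambda:=\|Tf\|+\lambda\|\varphi-f\|.\tag{6.4}$$
For every $\varphi\in\mathcal H$ we have $\Lambda=o(\lambda)$.

Let $k_*=k$ if $k<\infty$, and otherwise let $k_*$ be any positive integer. By the definition of $k$, there is a $t_0$ with
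$$|\beta(t)-\beta(t_0)|\le C|t-t_0|^{k_*}.$$
Put $\nu_*=k_*/(k_*+1)$ and fix $s_*\ge\nu_*$.

Choose unit vectors $u_n$ in the spectral subspaces of $T$ for the intervals $\Delta_n=[2^n,2^n+1]$, $n\ge1$. Let $\varphi$ be the normalization of $\sum_n2^{-ns_*}u_n$. Then $\varphi\in\mathcal H^s$ for all $s<s_*$, and $\Lambda\le C\lambda^{1-\nu_*}$.

We claim that for every integer $0\le N<s_*$,
$$L_N\ge c\,\varepsilon^{s_*-\nu_*}\quad\text{along }\lambda=2^n/\beta(t_0),\ n\to\infty.\tag{6.5}$$

We may assume $L_N\le1/4$. Take $\psi(0)\in\operatorname{Ran}\Pi_N(0)$. Then $\|\Pi_N^\perp\psi\|\le L_N$, and $|a|\ge1/2$ for large $n$.

By (6.1), $\varphi_j$ is obtained by applying to $\varphi$ a polynomial in $T$ of degree at most $j$, with bounded coefficients. Put $m_n=\|\mathbf 1_{\Delta_n}(T)\varphi\|\asymp\varepsilon^{s_*}$. Since $\varepsilon T$ is uniformly bounded on $\Delta_n$, it follows that
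$$\|\mathbf 1_{\Delta_n}(T)\psi(t)\|\le L_N+Cm_n.\tag{6.6}$$

Let $I\subset[0,1]$ be an interval of length $c_1\lambda^{\nu_*-1}$ containing $t_0$, where $c_1\le1$. For $\xi\in\Delta_n$, (6.4) gives $|(e^{i\xi t}a_f)'|\le C\lambda^{1-\nu_*}$ on $I$. Hence $\beta ae^{i\xi t}$ varies on $I$ by at most $Cc_1+o(1)$. For small fixed $c_1$ we obtain
$$\Big|\lambda\int_I\beta ae^{i\xi t}dt\Big|\ge c\lambda^{\nu_*}\qquad(\xi\in\Delta_n).$$
By (6.3) and (6.6), $c\lambda^{\nu_*}m_n\le2L_N+Cm_n$. This proves (6.5).

For (b), choose $s_*>s$ and $k_*$ so that $s_*-\nu_*<\alpha$. For (c), choose $s_*=\nu_*>s$. ∎

## 7. Proof of Theorem 4

We keep the notation $f,a,a_f$. Formulas (6.3) and (6.4) hold for any $T\ge0$.

### Sufficiency

Conditions (S) and (T) hold, because $H_0'-e'=-\beta'Q$. We use the inequality
$$\|T^jf\|^2\le2j\int_0^\lambda E^{2j-1}m(E)^2\,dE.\tag{7.1}$$

Suppose $m(E)=o(E^{-1/2})$. The choice $Y=|f\rangle\langle\varphi|$ gives
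$$\widetilde K_0\le\varepsilon+Cm(\lambda)+\varepsilon\|Tf\|=o(\varepsilon^{1/2}).$$
Theorem 2 yields $L\to0$.

Now suppose $m(E)=O(E^{-s})$, where $s=\alpha+\frac12\in(\frac12,\frac32]$. Then $\varphi\in D(T^{1/2})\cap D(T^\alpha)$, and (7.1) gives
$$\|\varphi-f\|+\varepsilon^2\|Tf\|+\varepsilon^2\|T^2f\|=O(\varepsilon^s).$$
Take
$$y=f+\varepsilon\beta^{-1}Tf,\qquad\Psi=|y\rangle\langle\varphi|,\qquad h=\beta\langle\varphi,y\rangle P.$$
Then $\langle\varphi,y\rangle=1+O(\varepsilon)$ in $C^1$, and $\rho=\rho P$ with
$$\rho\varphi=\beta\langle\varphi,y\rangle(\varphi-f)+\varepsilon\big(1-\langle\varphi,y\rangle\big)Tf+\varepsilon^2\beta^{-1}T^2f-i\varepsilon^2(\beta^{-1})'Tf .$$
So $\|\rho\|_{C^1}=O(\varepsilon^s)$.

Since $\varepsilon T\le1$ on the spectral support of $f$, we have $\varepsilon\|Tf\|\le C\min(\varepsilon^{1/2},\varepsilon^\alpha)$. Consequently $\gamma=O(\varepsilon^{1/2})$, $\|\Pi-P\|=O(\varepsilon^\alpha)$, and
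$$\langle y,\widehat Hy\rangle=-\beta\|Qy\|^2+\varepsilon\langle y,Ty\rangle=O(\varepsilon).$$
Lemma 9 and Proposition 7 give $\operatorname{Leak}(\Pi)=O(\varepsilon^{s-1/2})$. Hence $L=O(\varepsilon^\alpha)$.

### Necessity

Fix a nondegenerate compact interval $J$ lying strictly between $\beta(0)$ and $\beta(1)$. We prove that, for small $\varepsilon$,
$$L\ge c\min\big\{1,\ \lambda^{1/2}\|\mathbf 1_{\lambda J}(T)\varphi\|\big\}.\tag{7.2}$$
Both converse implications follow from this: cover $(E,\infty)$ by a geometric sequence of intervals $\lambda J$ and sum the squared norms.

Let $\psi=U\varphi$, so that $\|\psi-a\varphi\|\le L$. By (6.3),
$$e^{itT}\psi(t)=\zeta(t,T)\varphi,\qquad \zeta(t,\xi)=1-i\lambda\int_0^t\beta(t_1)a(t_1)e^{i\xi t_1}\,dt_1 .$$
Fix $\xi\in\lambda J$ and put $\widetilde\psi=e^{i\xi t}\psi$. All estimates below are uniform in $\xi$.

*Step 1: an upper bound in terms of $\zeta$.* The equation gives
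$$(\partial_{t_1}+\partial_{t_2})\langle\widetilde\psi(t_1),\widetilde\psi(t_2)\rangle=i\varepsilon\Big(\frac1{\beta(t_2)}-\frac1{\beta(t_1)}\Big)\overline{\zeta'(t_1)}\,\zeta'(t_2).$$
The terms containing $T$ cancel. The identity therefore extends, in the distributional sense, from initial data in $D(T)$ to all initial data.

Let $\chi\in C_c^\infty(0,1)$ be real. Multiply the identity by $\chi(t_1)\chi(t_2)/(t_1-t_2)$ and take the principal-value integral.

On the left, integrate by parts in the direction $\partial_{t_1}+\partial_{t_2}$, which leaves $t_1-t_2$ fixed. Recall that the Hilbert transform on $L^2(\mathbb R;\mathcal H)$ is $i\Sigma$, where $\Sigma=\operatorname{sgn}(i\partial_t)$. The left side becomes $-2\pi i\,\mathcal I$, where
$$\mathcal I=\operatorname{Re}\big\langle\Sigma(\chi'\widetilde\psi),\chi\widetilde\psi\big\rangle_{L^2}.$$

On the right, the kernel multiplying $\overline{\zeta'(t_1)}\zeta'(t_2)$ is smooth and compactly supported. Integrating by parts once in each variable gives
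$$|\mathcal I|\le C_\chi\,\varepsilon\int_0^1|\zeta(t,\xi)|^2dt.\tag{7.3}$$

*Step 2: $|\mathcal I|\ge1/2$ when $L$ is small.* Choose $0\le\chi\le1$ with $\chi=1$ on $[\tau,1-\tau]$ and $|\chi'|\le2/\tau$. Write $\chi'=g_0+g_1$, with $g_j$ supported within distance $\tau$ of the endpoint $j$. Then
$$\|g_j\|_{L^2}\le2\tau^{-1/2},\qquad\int g_0\chi=\tfrac12,\qquad\int g_1\chi=-\tfrac12 .$$
The numbers $\omega_j=\beta(j)-\varepsilon\xi$, $j=0,1$, have opposite signs and are bounded away from zero.

Put $z=e^{i\xi t}a_f\varphi$. By (6.4), for fixed $\chi$ and $\varepsilon\to0$,
$$\sup_t\|\widetilde\psi-z\|\le L+o(1),\qquad\|(i\varepsilon\partial_t-\omega_j)(g_jz)\|_{L^2}\le C\tau^{1/2}+o(1).$$
Use Plancherel's theorem and the inequality $|\operatorname{sgn}x-\operatorname{sgn}\omega|\le2|x-\omega|/|\omega|$. This gives
$$\|(\Sigma-\operatorname{sgn}\omega_j)(g_j\widetilde\psi)\|_{L^2}\le C\tau^{1/2}+4\tau^{-1/2}L+o(1).$$
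Since $\|\widetilde\psi(t)\|=1$, it follows that
$$|\mathcal I|\ge1-C\tau^{1/2}-8\tau^{-1/2}L-o(1).$$
Fix $\tau$ small. There is then a $c_2>0$ such that $|\mathcal I|\ge1/2$ whenever $L\le c_2$ and $\varepsilon$ is small.

*Step 3: conclusion.* Suppose $L\le c_2$. By (7.3), $\int_0^1|\zeta(t,\xi)|^2dt\ge c\lambda$ for every $\xi\in\lambda J$. Integrate this against the spectral measure of $\varphi$. With $m_J=\|\mathbf 1_{\lambda J}(T)\varphi\|$, we get
$$c\lambda\, m_J^2\le\int_0^1\|\mathbf 1_{\lambda J}(T)\psi(t)\|^2dt\le(L+m_J)^2 .$$
For large $\lambda$ this proves (7.2), and with it the theorem. ∎
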